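\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathsf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtr}{d_{\rm tr}}
\newcommand{\step}[1]{\medskip\noindent{\bf\em Step #1}:}

\title{Testing High-Dimensional Quantum States\\ with High Confidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In quantum closeness testing, one receives $n$ copies of each of two unknown $d$-dimensional states and must decide whether the states are equal or $\eps$-far in trace distance. State certification is the case in which one state is known. Both tasks take $\Theta(d/\eps^2)$ copies at constant error probability. How many copies does error probability $\delta$ take? We answer this up to universal constants, with no assumption on the states. We show the following:
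\begin{enumerate}
\item The copy complexity of both tasks is $\Theta\bigl((d\sqrt{\log(1/\delta)}+\log(1/\delta))/\eps^2\bigr)$. This improves on the better of majority voting and tomography by a factor of up to order $\sqrt d$.
\item The optimal error probability decays exponentially in $\min\{n^2\eps^4/m,\,n\eps^2\}$, where $m=d^2$. The same law governs independence testing, with $m=(d_1d_2)^2$, and testing equality of $K$ states, with $m=Kd^2$.
\item A test based on logarithmically damped coincidences attains this rate.
\item The standard Hilbert--Schmidt test does not attain it with any threshold.
\end{enumerate}
\end{abstract}

\begin{IEEEkeywords}
quantum state certification, closeness testing, large deviations, generalized error exponent, Jucys--Murphy elements
\end{IEEEkeywords}

\section{Introduction}

Two devices prepare \emph{unknown} quantum states $\rho$ and $\sigma$ on $\C^d$. A tester collects $n$ copies from each and measures them jointly. It must then declare either that $\rho=\sigma$, or that the two states are at trace distance at least $\eps$. When $\sigma$ is a known target, this is the task of certifying a state preparation device.

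Tests are usually compared by the number of copies needed for error probability $1/3$. O'Donnell and Wright \cite{OW15} showed that this number is $\Theta(d/\eps^2)$ for the target $\sigma=I/d$. B\u{a}descu, O'Donnell and Wright \cite{BOW19} extended the upper bound to two arbitrary unknown states. A state has about $d^2$ parameters, so at fixed $\eps$ these tests work with \emph{sparse samples}.

A useful certificate must have a much smaller error probability $\delta$. Write $L=\log(1/\delta)$. The usual approach is to repeat a constant-error test and take a majority vote (see, e.g., \cite{WC26}), which costs $O(dL/\eps^2)$ copies. One can instead learn both states, which costs $O((d^2+L)/\eps^2)$ copies \cite{PSTW25}. To our knowledge no better upper bound was available. For classical distributions, majority voting is known to be wasteful \cite{HM13,DGPP18,DGKPP21}. This raises three questions:
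\begin{enumerate}
\item How does the copy complexity depend jointly on $d$, $\eps$ and $\delta$?
\item At high confidence, is it harder to test two unknown states than to certify a known one?
\item Is the statistic that is optimal at constant error also optimal at small error?
\end{enumerate}

We settle these questions by following an idea of Huang and Meyn \cite{HM12}. They studied classification with sparse samples from an alphabet of size $m$, and measured the logarithm of the error probability on the scale $n^2/m$. On this scale a quadratic statistic fails, because one frequently repeated symbol can push it across the threshold. Their remedy is to weight coincidences so that repeated symbols have limited influence. The resulting statistic is analyzed by Poissonization and a Chernoff bound.

For quantum states, the swap of two copies takes the place of a coincidence. Two difficulties arise. There is no known basis in which to find and discard repeated symbols. Also, Poissonization no longer splits the statistic into independent terms. Our analysis has two corresponding parts:
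\begin{enumerate}
\item We damp coincidences without choosing a basis, by applying a logarithm to the Jucys--Murphy elements. Section~\ref{s:hs} shows that the undamped statistic fails just as it does in \cite{HM12}.
\item We replace independence by an exact resolvent identity for the Poissonized sample. This identity controls both the fluctuations and the mean of the damped statistic, for every spectrum.
\end{enumerate}
The main contribution is the achievability result. The converse uses a known second-moment argument \cite{OW15,OWad25}.

{\bf\em Related work:} Generalized error exponents for uniformity testing are developed in \cite{HM13}. Gupta and Price \cite{GP22} obtained sharp constants for that problem with a Huber statistic, which is another way to damp coincidences. The classical high-confidence sample complexities of identity, closeness and independence testing were found in \cite{DGPP18,DGKPP21}. We cancel an unknown mean by subtracting a second statistic computed from null data, as is done in \cite{DGKPP21}.

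At constant error, Yu \cite{Yu21} tested quantum independence with $O(d_1d_2/\eps^2)$ copies. Fanizza, Salvia and Giovannetti \cite{FSG23} showed that testing equality of $K$ states takes $\Theta(\sqrt K d/\eps^2)$ copies. Our test uses the same nested weak Schur measurement as \cite{BOW19,FSG23}, with a different function of the outcomes. Error exponents for universal quantum tests as $n\to\infty$ are studied in \cite{GYCGP25,FVK26}. Wang \cite{Wang26} recently found the high-confidence copy complexity of a different task, min-entropy estimation.

Our proof uses the entropy method and Herbst's argument \cite{Led01}, together with Wu's inequality for Poisson variables \cite{Wu00}. The resolvent identity is an analogue of the loop equations of random matrix theory. The view of Jucys--Murphy elements as random matrices is due to Biane \cite{Bia98}.

\section{Notation and Model}

Logarithms are natural, $\|\cdot\|_p$ is the Schatten norm, and $\dtr(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$. A scalar added to an operator stands for that multiple of the identity. The operator $P_{ij}$ swaps tensor factors $i$ and $j$.

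The tester receives $\theta^{\otimes n}$ for an unknown state $\theta$. We consider four problems, each with an \emph{effective alphabet size} $m$. Throughout, $d,d_1,d_2,K\ge2$ and $0<\eps\le1/6$.
\begin{enumerate}
\item[(P1)] \emph{Certification}, $m=d^2$. Here $\theta=\rho$ is a state on $\C^d$ and $\sigma$ is known. Under $H0$, $\rho=\sigma$. Under $H1$, $\dtr(\rho,\sigma)\ge\eps$.
\item[(P2)] \emph{Closeness}, $m=d^2$. The hypotheses are the same, but $\theta=\rho\otimes\sigma$ and both states are unknown.
\item[(P3)] \emph{Independence}, $m=(d_1d_2)^2$. Here $\theta$ is a state on $\C^{d_1}\otimes\C^{d_2}$. Under $H0$ it is a product state. Under $H1$ its trace distance from every product state is at least $\eps$.
\item[(P4)] \emph{Equality of a collection}, $m=Kd^2$. Here $\theta=\frac1K\sum_{s=1}^K|s\rangle\langle s|\otimes\rho_s$, so each sample is a uniform label $s$ with a copy of a state $\rho_s$ on $\C^d$. Let $\bar\rho=\frac1K\sum_s\rho_s$. Under $H0$ all the $\rho_s$ are equal. Under $H1$, $\frac1K\sum_s\|\rho_s-\bar\rho\|_1\ge\eps$.
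\end{enumerate}

A test is an operator $0\le\phi\le I$. It declares $H1$ with probability $\tr(\phi\,\theta^{\otimes n})$. Its worst-case probability of error is
\[
P_e(\phi)=\max\Bigl\{\sup_{\theta\in H0}\tr(\phi\,\theta^{\otimes n}),\ \sup_{\theta\in H1}\tr((I-\phi)\theta^{\otimes n})\Bigr\}.
\]
The \emph{copy complexity} is the least $n$ for which some test has $P_e(\phi)\le\delta$. In (P1) we take the maximum of this number over $\sigma$.

\section{Copy Complexity}

The main result gives one formula for all four problems.

\begin{theorem}\label{t:main}
For $0<\delta\le1/3$, the copy complexity of each of (P1)--(P4) is
\[
\Theta\Bigl(\frac{\sqrt{m\log(1/\delta)}+\log(1/\delta)}{\eps^2}\Bigr),
\]
where the implied constants are universal.
\end{theorem}
\begin{proof}
Let $r=\min\{n^2\eps^4/m,n\eps^2\}$ and $L=\log(1/\delta)$. By Theorem~\ref{t:ach} below, $r\ge2^{35}L$ is sufficient. By Theorem~\ref{t:conv}, it is necessary that $2^{15}r\ge\log(4/(9\delta))\ge L/4$. Finally, $r\ge x$ holds exactly when $n\ge\max\{\sqrt{mx},x\}/\eps^2$.
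\end{proof}

Some comments and extensions follow.
\begin{enumerate}
\item For (P1) and (P2) with $L\le d^2$, the theorem saves a factor of order $\min\{\sqrt L,d/\sqrt L\}$ over the earlier bounds. At $L=d$, both earlier bounds are of order $d^2/\eps^2$, while the copy complexity is of order $d^{3/2}/\eps^2$.
\item In the worst case, knowing $\sigma$ saves only a constant factor at every confidence level. Classical closeness testing differs: it has a term $d^{2/3}L^{1/3}/\eps^{4/3}$ that identity testing lacks \cite{DGPP18,DGKPP21}.
\item The statistic in Section~\ref{s:ach} is built from permutations of the copies, so its analysis can be carried out inside the support of $\bar\rho$. Thus $d$ can be replaced by any known bound on the rank of $\bar\rho$. Two states of rank at most $q$ can be tested with $O((q\sqrt L+L)/\eps^2)$ copies in any dimension.
\item The upper bound for (P4) extends to arbitrary known label probabilities $p_s$, as in \cite{FSG23}, with $\bar\rho$ and the separation weighted by $p$. Split label $s$ uniformly into $\lceil Kp_s\rceil$ labels. This gives $K'\le2K$ labels with probabilities $q_j\le2/K'$. With probability $1/2$, overwrite the label by an independent draw from $(2/K'-q_j)_j$. The labels are now uniform, and the separation is exactly halved.
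\end{enumerate}

\section{Generalized Error Exponent}

With sparse samples the error probability does not decay exponentially in $n$. The right normalization turns out to be
\[
r=r(n,m,\eps):=\min\{n^2\eps^4/m,\ n\eps^2\}.
\]
For a sequence of problems and tests with $r\to\infty$, define the generalized error exponent as in \cite{HM12}:
\[
J(\phi):=-\limsup\frac{1}{r}\log P_e(\phi).
\]
The next two theorems show that its optimal value is positive and finite. Both hold at every sample size. We have not optimized the constants.

\begin{theorem}[Achievability]\label{t:ach}
Each of (P1)--(P4) has a test with
\[
P_e(\phi)\le2\exp(-2^{-34}r).
\]
\end{theorem}

\begin{theorem}[Converse]\label{t:conv}
In (P1) with $\sigma=I/d$, and in (P2)--(P4), every test with $P_e(\phi)\le\delta<1$ satisfies
\[
(1-\delta)^2\le\delta\exp(2^{15}r).
\]
In particular, $P_e(\phi)\ge\frac14\exp(-2^{15}r)$.
\end{theorem}

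For two states, the logarithm of the optimal error probability is therefore quadratic in $n$ between the testing threshold $d/\eps^2$ and the tomography threshold $d^2/\eps^2$. Beyond that range it is linear in $n$, at a rate whose order does not depend on $d$.

\section{Hilbert--Schmidt test has a zero generalized error exponent}\label{s:hs}

In (P2), number the copies of $\rho$ by $1,\dots,n$ and those of $\sigma$ by $n+1,\dots,2n$. Up to scaling, the statistic of \cite{BOW19} is
\[
C=\sum_{i<j}w_{ij}P_{ij},
\]
where $w_{ij}=1$ within a sample and $w_{ij}=-(n-1)/n$ across the samples. Its mean is $\binom n2\|\rho-\sigma\|_2^2$. The test $\phi^C$ measures $C$ and declares $H1$ if the outcome is at least some threshold.

\begin{theorem}\label{t:hs}
Fix $\eps$, and let $d\to\infty$ with $d^{3/2}\log d=o(n)$. For every choice of thresholds, $J(\phi^C)=0$.
\end{theorem}

The cause is the one found in \cite{HM12}: a small fraction of identical copies can produce a false alarm.

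\begin{proof}
Take $d$ large and $\sigma=I/d$. Consider a product of diagonal states and two distinct swaps. The expectation of $P_{ij}P_{i'j'}$ is the probability that independent draws from the diagonals agree at $i,j$ and also at $i',j'$. There are fewer than $2n^2$ swaps.

Suppose first that the threshold is at least $6n^2/d$. Choose a diagonal $\rho\le2I/d$ with $\dtr(\rho,\sigma)\ge\eps$. Then
\[
\E[C^2]\le2n^2+16n^4/d^2\le17n^4/d^2.
\]
By Markov's inequality the test declares $H1$ with probability at most $17/36$, so $P_e\ge1/2$.

Now suppose that the threshold is smaller, and let $\rho=I/d$. Put $k=\lceil5n/\sqrt d\rceil\le n$, so that $\binom k2\ge12n^2/d$. We have the operator inequality
\[
(I/d)^{\otimes2n}\ge d^{-k}\xi,\qquad \xi:=|1\rangle\langle1|^{\otimes k}\otimes(I/d)^{\otimes(2n-k)}.
\]
Swaps among the first $k$ factors act as the identity on the support of $\xi$. A product of two distinct remaining swaps has expectation $d^{-2}$ under $\xi$, with one exception. If both swaps join the same maximally mixed factor to a pure factor, the expectation is $d^{-1}$. Hence
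\[
\tr\Bigl[\xi\bigl(C-\tbinom k2\bigr)^2\Bigr]\le2n^2+\frac{4n^4}{d^2}+\frac{2nk^2}{d}\le\frac{5n^4}{d^2}.
\]
Under $\xi$ the test therefore declares $H1$ with probability at least $31/36$.

In both cases $P_e\ge\frac12d^{-k}$. Thus $-\log P_e=O(nd^{-1/2}\log d)=o(r)$.
\end{proof}

The proof uses only that $|w_{ij}|\le1$ and that $w_{ij}=1$ within the first sample. It therefore also covers the purity test for $\rho=I/d$.

\section{Proof of achievability: damped coincidence-based test}\label{s:ach}

We prove that (P4) has a test with
\begin{equation}\label{e:goal}
P_e\le2\exp(-2^{-28}r).
\end{equation}
The other problems reduce to this one. In (P2), keep one half of each copy of $\rho\otimes\sigma$ at random and record which half was kept. This is (P4) with $K=2$ and the same $\eps$. In (P1), the tester prepares the copies of $\sigma$. In (P3), three copies of $\theta$ give one copy of $\theta$ and one copy of the product of its marginals, and we apply the test for (P2). For $n\ge3$ these reductions decrease $r$ by a factor of at most $50$. For $n<3$, Theorem~\ref{t:ach} is trivial.

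The \emph{Jucys--Murphy elements} on $(\C^d)^{\otimes k}$ are $X_i=\sum_{j<i}P_{ji}$, for $1\le i\le k$. Thus $X_i$ counts the coincidences of copy $i$ with earlier copies. We use two standard facts, which follow from \cite{OV96} and Schur--Weyl duality.
\begin{enumerate}
\item[(F1)] The $X_i$ commute, and $X_i$ commutes with all permutations of the first $i-1$ factors. The spectrum of $X_i$ lies in $[-(d-1),i-1]$.
\item[(F2)] For any function $f$, the operator $\sum_{i\le k}f(X_i)$ is a linear combination of permutations. On the Schur--Weyl block with Young diagram $\lambda$, it acts as the scalar $\sum_{(i,j)\in\lambda}f(j-i)$. In particular, it commutes with every permutation and with $x^{\otimes k}$ for every matrix $x$.
\end{enumerate}
For $c\ge2d$, define the damped coincidence count
\[
F^c_k=\sum_{i=1}^kg(X_i),\qquad g(x)=\log(1+x/c).
\]
Replacing $g(x)$ by $x/c$ would give the plain count $c^{-1}\sum_{i<j}P_{ij}$. On $k$ identical pure states the plain count is quadratic in $k$, whereas $F_k^c$ is at most $k\log(1+k/c)$.

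The parameters of the test are
\begin{equation}\label{e:par}
c=48d,\qquad \nu=\frac n{4K},\qquad v=\min\{d,\nu/c\},\qquad \Delta_0=\frac{n\eps^2v}{32d}.
\end{equation}
On a batch of labelled copies, define the statistic
\[
T=\sum_{s=1}^KF^{c}(\text{copies with label }s)-F^{Kc}(\text{all copies}).
\]
By (F2) its terms commute. It can be measured by weak Schur sampling on each group and then on the whole batch.

The test $\phi^T$ draws two independent batch sizes, each Poisson with mean $n/4$. If their sum exceeds $n$, it declares $H0$. Otherwise it measures $T$ on the first batch. In the second batch it replaces all labels by fresh uniform labels and measures the same statistic, with outcome $T'$. It declares $H1$ if
\[
T-T'\ge\Delta_0/4.
\]

The main step is a bound on the logarithmic moment generating function. Define the block diagonal matrices $A,B$ and the gap $\Delta$ by
\[
A=\bigoplus_{s=1}^K(c+\nu\rho_s),\qquad B=\bigoplus_{s=1}^K(c+\nu\bar\rho),\qquad \Delta=\|\sqrt A-\sqrt B\|_2^2.
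\]

\begin{proposition}\label{t:mgf}
Suppose that the batch sizes are not truncated. For all states $\rho_1,\dots,\rho_K$ and all $0\le t\le1/16$,
\[
\log\E\,e^{-t(T-T')}\le2560Kv^2t^2-t\Delta/2.
\]
\end{proposition}

We first deduce \eqref{e:goal}. The matrix $A-B$ is the Hermitian part of $(\sqrt A-\sqrt B)(\sqrt A+\sqrt B)$. Also, $\tr A=\tr B=K(cd+\nu)\le2Kd\nu/v$. The Cauchy--Schwarz inequality gives, under $H1$,
\[
(K\nu\eps)^2\le\|A-B\|_1^2\le4\Delta\tr A\le8\Delta Kd\nu/v.
\]
Thus $\Delta\ge\Delta_0$. Under $H0$, the outcomes $T$ and $T'$ are i.i.d., so the proposition also bounds $\log\E e^{t(T-T')}$, with $\Delta=0$.

By the Chernoff bound, both error probabilities of the untruncated test are at most $\exp(2560Kv^2t^2-t\Delta_0/4)$. Choose $t=\min\{1/16,\Delta_0/(20480Kv^2)\}$. The bound is then at most $\exp(-t\Delta_0/8)$, and
\[
\frac{t\Delta_0}8=\min\Bigl\{\frac{n\eps^2}{2^{12}},\ \frac{n^2\eps^2}{3\cdot2^{18}m},\ \frac{n^2\eps^4}{5\cdot2^{25}m}\Bigr\}\ge2^{-28}r.
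\]
The two batches need more than $n$ copies with probability at most $(e/4)^{n/2}\le e^{-n/6}$. This proves \eqref{e:goal}.

The rest of this section proves Proposition~\ref{t:mgf}. Steps 1--3 concern one unlabelled Poisson sample, and Step 4 combines the samples. Steps 1 and 2 hold for any $c\ge2d$.

\step{1} Derive a resolvent identity.

We work with sequences $O=(O_k)_{k\ge0}$, where $O_k$ acts on $(\C^d)^{\otimes k}$. Products and functions of sequences are taken termwise. Put
\[
\Tr O=\sum_{k\ge0}\frac{\tr O_k}{k!},\qquad \Gamma(x)=(x^{\otimes k})_{k\ge0},\qquad F=(F^c_k)_{k\ge0}.
\]
Let $y$ be a positive definite $d\times d$ matrix. The sequence $\omega_y=e^{-\tr y}\Gamma(y)$ describes a Poisson number of copies of $y/\tr y$, with mean $\tr y$. We remove the linear part of $F$ by setting
\[
Y_y=F-\log\Gamma(1+y/c).
\]
The two terms commute with each other and with $\omega_y$. Define
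\[
M(y)=\Tr[\omega_yY_y]=\Tr[\omega_yF]-\tr[y\,g(y)],\qquad \Lambda_y(t)=\log\Tr[\omega_ye^{tY_y}].
\]
By (F1), $2^{-k}\le e^{F_k}\le k!$. For $|t|\le1/4$, the series below therefore converge locally uniformly, and can be differentiated term by term.

Fix $|t|\le1/4$ and consider the tilted state
\[
\tau=e^{-\Lambda_y(t)}\omega_ye^{tY_y}\ \propto\ \Gamma(x)e^{tF},\qquad x=y(1+y/c)^{-t}.
\]
Each $\tau_k$ is invariant under permutations. Add a factor numbered $0$ to the factors $1,\dots,k$, and let $X=\sum_{i=1}^kP_{0i}$. Up to renumbering, $X$ is $X_{k+1}$. Hence
\begin{equation}\label{e:add}
\tau_{k+1}=(x\otimes\tau_k)(1+X/c)^t,
\end{equation}
and the two factors on the right commute.

Write $y=\sum_{a=1}^dy_a\Pi_a$, with mutually orthogonal rank-one projections $\Pi_a$. Unless stated otherwise, $\Pi_a$ acts on factor $0$. For operators $O_k$ on the factors $0,\dots,k$, put
\[
\E_a[O]=\sum_k\frac1{k!}\tr[(\Pi_a\otimes\tau_k)O_k].
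\]
This functional is positive and normalized. Inside $\E_a$ we write $u=(c+X)/(c+y_a)$. By \eqref{e:add} and cyclicity of the trace,
\begin{equation}\label{e:mecke}
\sum_k\frac1{k!}\tr[\tau_{k+1}f(X)\Pi_a]=y_a\E_a[u^tf(X)]
\end{equation}
for every $f$ of at most polynomial growth.

For $z\ge2d$, define
\[
R=(z+X)^{-1},\qquad V_i=\sum_{1\le j\le k,\ j\ne i}P_{ij},\qquad S_z=\sum_{i=1}^k(z+V_i)^{-1}.
\]
Each $V_i$ is conjugate to $X_k$. By (F1), each $V_i$ commutes with $X$.

\begin{lemma}\label{t:loop}
We have $0\le S_z\le\min\{d,k/(z-d)\}$. Moreover,
\begin{align}
\E_a[X]&=y_a\E_a[u^t],\label{e:loop1}\\
\E_a[(z+y_au^t-S_z)R]&=1.\label{e:loop2}
\end{align}
\end{lemma}
\begin{proof}
Since $P_{0i}XP_{0i}=V_i+P_{0i}$, we have $P_{0i}(z+X)=(z+V_i)P_{0i}+1$. Multiply by $(z+V_i)^{-1}$ on the left and by $R$ on the right, and sum over $i$. This gives
\begin{equation}\label{e:hecke}
1-zR=XR=\sum_{i=1}^k(z+V_i)^{-1}P_{0i}-S_zR.
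\end{equation}
Let $\bar R$ be the partial trace of $R$ over factor $0$. Then $0<\bar R\le d/(z-d+1)<1$. The partial trace of \eqref{e:hecke} is $d-z\bar R=S_z(1-\bar R)$. Therefore
\[
d-S_z=(z-d)\bar R(1-\bar R)^{-1}\ge0.
\]
The other bounds on $S_z$ follow from (F1).

The partial trace of $\Pi_aP_{0i}$ over factor $0$ is $\Pi_a$ acting on factor $i$. By permutation invariance of $\tau_k$, the quantity $\E_a[\sum_if(V_i)P_{0i}]$ therefore equals the left side of \eqref{e:mecke}. Taking $f=1$ gives \eqref{e:loop1}. Taking $f(\cdot)=(z+\cdot)^{-1}$ and using \eqref{e:hecke} gives \eqref{e:loop2}.
\end{proof}

\step{2} Bound the fluctuations of $Y_y$.

For positive operators or positive numbers, let $D(\xi\|\zeta)=\tr[\xi\log\xi-\xi\log\zeta-\xi+\zeta]$. We need a quantum form of the modified logarithmic Sobolev inequality for Poisson samples.

\begin{lemma}\label{t:lsi}
With $y$ acting on factor $0$,
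\[
\Tr[\tau(\log\tau-\log\omega_y)]\le\sum_k\frac1{k!}D(\tau_{k+1}\|y\otimes\tau_k).
\]
\end{lemma}
\begin{proof}
Write $y=\mu\rho$ and $\tau_k/k!=p_k\hat\tau_k$, where $\rho$ and $\hat\tau_k$ have unit trace. Let $\pi$ be the Poisson law with mean $\mu$. The left side equals
\[
\sum_kp_k\log\frac{p_k}{\pi_k}+\sum_kp_kD(\hat\tau_k\|\rho^{\otimes k}).
\]
The right side equals
\[
\sum_kD\bigl((k+1)p_{k+1}\|\mu p_k\bigr)+\sum_{k\ge1}kp_kD(\hat\tau_k\|\rho\otimes\hat\tau_{k-1}).
\]
Wu's inequality \cite{Wu00} states that every $f>0$ with $\sum_k\pi_kf_k=1$ satisfies
\[
\sum_k\pi_kf_k\log f_k\le\mu\sum_k\pi_kD(f_{k+1}\|f_k).
\]
Taking $f=p/\pi$ compares the first sums.

For the second sums, expand the von Neumann entropy of $\hat\tau_k$ by the chain rule. By strong subadditivity \cite{LR73}, each of the $k$ terms is at least the conditional entropy of one factor given all the others. By permutation invariance, this yields
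\[
D(\hat\tau_k\|\rho^{\otimes k})\le kD(\hat\tau_k\|\rho\otimes\xi),
\]
where $\xi$ is the marginal of $\hat\tau_k$ on $k-1$ factors. Replacing $\xi$ by $\hat\tau_{k-1}$ increases the last divergence by $D(\xi\|\hat\tau_{k-1})\ge0$.
\end{proof}

\begin{lemma}\label{t:conc}
Let $c\ge2d$ and $v=\min\{d,\tr y/c\}$. For $|t|\le1/4$,
\[
\Lambda_y(t)\le tM(y)+256v^2t^2.
\]
\end{lemma}
\begin{proof}
The left side of Lemma~\ref{t:lsi} is $t\Lambda_y'(t)-\Lambda_y(t)$. By \eqref{e:add},
\[
\log\tau_{k+1}-\log(y\otimes\tau_k)=t\sum_a\bigl(g(X)-g(y_a)\bigr)\Pi_a.
\]
Lemma~\ref{t:lsi} and \eqref{e:mecke} therefore give
\begin{equation}\label{e:ent}
t\Lambda_y'(t)-\Lambda_y(t)\le\sum_ay_a\E_a[tu^t\log u-u^t+1]\le8t^2\sum_ay_a\E_a[h(u)],
\end{equation}
where $h(u)=u^{1/2}+u^{-1/2}-2$. To check the second inequality, put $\ell=\log u$ and note that
\[
tu^t\log u-u^t+1=\int_0^{t\ell}se^s\,ds\le\tfrac12t^2\ell^2e^{|\ell|/4},\qquad
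h(u)=16\sinh^2\tfrac\ell8\cosh^2\tfrac\ell8\ge\tfrac1{16}\ell^2e^{|\ell|/4}.
\]

We bound $\E_a[h(u)]$ using Lemma~\ref{t:loop} at $z=c$. Its two identities can be written as
\begin{align*}
c\,\E_a[u-1]+y_a\E_a[u-u^t]&=0,\\
c\,\E_a[u^{-1}-1]+y_a\E_a[u^{t-1}-1]&=\E_a[S_cu^{-1}].
\end{align*}
Their sum is
\begin{equation}\label{e:sum}
c\,\E_a[u+u^{-1}-2]+y_a\E_a[(u-1)(1-u^{t-1})]=\E_a[S_cu^{-1}].
\end{equation}
Both functions of $u$ on the left are at least $(u^{1/2}-1)(1-u^{-1/2})=h(u)$. Since $S_c$ commutes with $u$ and $0\le S_c\le d$,
\[
S_cu^{-1}\le2S_c+d(u+u^{-1}-2).
\]
Substitute this in \eqref{e:sum} and use $c-d\ge c/2$. We obtain
\begin{equation}\label{e:h}
(c+y_a)\E_a[h(u)]\le4\Tr[\tau S_c].
\end{equation}

In particular $\E_a[h(u)]\le4d/c\le2$. Since $u^t\le2+h(u)$, it follows that $\E_a[u^t]\le4$. The partial trace of $X$ over factor $0$ is $k$. By \eqref{e:loop1}, the mean number of copies under $\tau$ is thus $\sum_a\E_a[X]\le4\tr y$. The bounds on $S_c$ now give $\Tr[\tau S_c]\le8v$.

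Also, $\sum_ay_a/(c+y_a)\le v$. Combining \eqref{e:ent} and \eqref{e:h} gives $(\Lambda_y(t)/t)'\le256v^2$ for $0<|t|\le1/4$. Integrating from $0$, where $\Lambda_y(t)/t\to M(y)$, proves the lemma for both signs of $t$.
\end{proof}

\step{3} Establish a convexity property of the mean.

\begin{lemma}\label{t:convex}
For $c=48d$, the function
\[
G(y)=M(y)-c\tr g(y)-\sqrt c\,\tr\sqrt{c+y}
\]
is convex on the positive definite matrices.
\end{lemma}
\begin{proof}
A function invariant under unitary conjugation is convex if its restriction to diagonal matrices is convex \cite{Dav57}. So let $y$ be diagonal, and use the notation of Step 1 with $t=0$.

For a permutation invariant sequence $O$ that does not depend on $y$, termwise differentiation gives
\[
\partial_a\Tr[\omega_yO]=\E_a[(O_{k+1}-I\otimes O_k)_k],\qquad \partial_a:=\partial/\partial y_a.
\]
Add a second extra factor $0'$ in the state $\Pi_b$. Denote the resulting expectation by $\E_{ab}$, and let $P=P_{00'}$. Applying the formula twice yields
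\begin{equation}\label{e:hess}
\partial_b\partial_a\Tr\Bigl[\omega_y\sum_if(X_i)\Bigr]=\E_{ab}[f(X+P)-f(X)].
\end{equation}
For $z\ge c$, put $\tilde R=(z+X+P)^{-1}$ and $N_{ab}(z)=\E_{ab}[R-\tilde R]$. By \eqref{e:hess}, the matrix $N(z)$ is a Hessian, so it is symmetric. Since $g(x)=\int_c^\infty(z^{-1}-(z+x)^{-1})\,dz$, the Hessian of $\Tr[\omega_yF]$ is $\int_c^\infty N(z)\,dz$.

Let $w_a=z+y_a$ and $\eta=d/z\le1/48$. We will show that
\begin{equation}\label{e:N}
N(z)\ge(1-6\eta)\operatorname{diag}(w_a^{-2}).
\end{equation}

We first estimate two moments of $R$. By \eqref{e:loop1} and Jensen's inequality, $\E_a[R]\ge1/w_a$. By \eqref{e:loop2}, $\E_a[R]\le1/(w_a-d)$. Differentiating \eqref{e:loop2} in $z$ gives
\[
\E_a[(w_a-S_z)R^2]=\E_a[(1-\partial_zS_z)R].
\]
Here $-\partial_zS_z=\sum_i(z+V_i)^{-2}\le S_z/(z-d)\le d/(z-d)$, and this operator commutes with $R$. Hence
\begin{equation}\label{e:R2}
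w_a^2\,\E_a[R^2]\le\frac z{z-d}\cdot\frac{w_a^2}{(w_a-d)^2}\le(1-\eta)^{-3}\le1+4\eta.
\end{equation}

Next, $R-\tilde R=RPR-RP\tilde RPR$. Thus $N_{ab}=W_{ab}-Q_{ab}$, where
\[
W_{ab}=\E_{ab}[RPR]=\E_a[R\Pi_bR],\qquad Q_{ab}=\E_{ab}[RP\tilde RPR].
\]
The operator $X+P$ is again a Jucys--Murphy element, so $0\le\tilde R\le1/(z-d)$. By \eqref{e:R2},
\begin{equation}\label{e:Q}
0\le w_a^2Q_{ab}\le2/z.
\end{equation}
The numbers $W_{ab}$ are nonnegative and satisfy
\begin{equation}\label{e:W}
\sum_bW_{ab}=\E_a[R^2],\qquad W_{aa}\ge(\E_a[R])^2\ge w_a^{-2},\qquad y_aW_{ab}=y_bW_{ba}.
\end{equation}
The middle relation is the Cauchy--Schwarz inequality for the $(a,a)$ block of $R$. For the last relation, write $y_aW_{ab}=\sum_k\tr[(y\otimes(\omega_y)_k)\Pi_aR\Pi_bR]/k!$. The operator $y\otimes(\omega_y)_k$ commutes with $\Pi_a$, $\Pi_b$ and $R$, so this expression is symmetric in $a$ and $b$.

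We claim that for $b\ne a$,
\begin{equation}\label{e:off}
w_aw_b|N_{ab}|\le w_a^2W_{ab}+2/z.
\end{equation}
If $y_b\le y_a$, this follows from $w_b\le w_a$ and \eqref{e:Q}. If $y_b>y_a$, use symmetry to write $N_{ab}=W_{ba}-Q_{ba}$. Then $w_aw_bQ_{ba}\le w_b^2Q_{ba}\le2/z$. Moreover, $w_aw_bW_{ba}=w_aw_b(y_a/y_b)W_{ab}\le w_a^2W_{ab}$, because $w_by_a\le w_ay_b$. This proves \eqref{e:off}.

On the diagonal, \eqref{e:Q} and \eqref{e:W} give $|w_a^2N_{aa}-1|\le w_a^2W_{aa}-1+2/z$. So in the symmetric matrix $(w_aw_bN_{ab})-I$, the absolute values in row $a$ sum to at most
\[
w_a^2\E_a[R^2]-1+2d/z\le6\eta.
\]
The operator norm of that matrix is therefore at most $6\eta$, which proves \eqref{e:N}.

Finally,
\[
\int_c^\infty\frac{6d\,dz}{z(z+y_a)^2}\le\frac{6d}{(c+y_a)^{3/2}}\int_c^\infty z^{-3/2}dz=\frac{\sqrt c}{4(c+y_a)^{3/2}}.
\]
The Hessian of $\Tr[\omega_yF]$ is thus at least
\[
\operatorname{diag}\Bigl(\frac1{c+y_a}-\frac{\sqrt c}{4(c+y_a)^{3/2}}\Bigr).
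\]
This is the Hessian of $\tr[(c+y)g(y)]+\sqrt c\tr\sqrt{c+y}$. The difference of the two functions is $G$.
\end{proof}

\step{4} Combine the samples.

Return to the parameters \eqref{e:par}. Both sides of Proposition~\ref{t:mgf} are continuous in the states, so we may assume that each $\rho_s$ is positive definite. Put $y_s=\nu\rho_s$ and $\bar y=\nu\bar\rho$.

We now use $\Tr$ and $\Gamma$ over the labelled space $\C^K\otimes\C^d$. The first batch has the state $\omega=e^{-K\nu}\Gamma(A-c)$. Write $T=F^{\rm sep}-F^{\rm all}$, where $F^{\rm sep}$ is the sum over labels in the definition of $T$. Let
\[
Y^{\rm sep}=F^{\rm sep}-\log\Gamma(A/c),\qquad Y^{\rm all}=F^{\rm all}-\log\Gamma(B/c).
\]
In each definition the two terms commute. In addition, $Y^{\rm sep}$ commutes with $\omega$.

Let $|t|\le1/16$. The numbers of copies with the $K$ labels are independent Poisson variables. By Lemma~\ref{t:conc},
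\begin{equation}\label{e:sep}
\tfrac14\log\Tr[\omega e^{-4tY^{\rm sep}}]=\tfrac14\sum_s\Lambda_{y_s}(-4t)\le-t\sum_sM(y_s)+1024Kv^2t^2.
\end{equation}
The operator $Y^{\rm all}$ ignores the labels. It is $Y_{K\bar y}$ for the parameter $Kc$, and tracing out the labels turns $\omega$ into $\omega_{K\bar y}$. Let $\bar M$ be its mean, which depends on the states only through $\bar\rho$. Lemma~\ref{t:conc} applies with the same $v$, and gives
\begin{equation}\label{e:all}
\tfrac12\log\Tr[\omega e^{2tY^{\rm all}}]\le t\bar M+512v^2t^2.
\end{equation}

The operators $Y^{\rm sep}$ and $Y^{\rm all}$ need not commute. We combine the two estimates by H\"older's inequality for the norms $\|O\|_{(p)}=(\Tr|O|^p)^{1/p}$. This is the matrix H\"older inequality for each $k$, followed by the scalar one. Since $F^{\rm sep}$ and $F^{\rm all}$ do commute,
\begin{align}
\E\,e^{-tT}&=\Tr\bigl[\omega\,e^{-tY^{\rm sep}}\,\Gamma(A^{-t}B^t)\,e^{tY^{\rm all}}\bigr]\nonumber\\
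&=\Tr\bigl[(\omega^{1/4}e^{-tY^{\rm sep}})\,(\omega^{1/4}\Gamma(A^{-t}B^t))\,(e^{tY^{\rm all}}\omega^{1/2})\bigr]\nonumber\\
&\le\|\omega^{1/4}e^{-tY^{\rm sep}}\|_{(4)}\ \|\omega^{1/4}\Gamma(A^{-t}B^t)\|_{(4)}\ \|e^{tY^{\rm all}}\omega^{1/2}\|_{(2)}.\label{e:holder}
\end{align}
The logarithms of the first and third norms are bounded in \eqref{e:sep} and \eqref{e:all}. Since $\Tr\Gamma(x)=e^{\tr x}$, the logarithm of the second norm is
\[
\tfrac14\Bigl(\tr\bigl[((A-c)^{1/2}A^{-2t}B^{2t})^2\bigr]-K\nu\Bigr)\le\Psi(t):=\tfrac14\tr\bigl[(A-c)(A^{-4t}B^{4t}-1)\bigr].
\]
Here we used $\tr[(\xi\zeta)^2]\le\tr[\xi^2\zeta^2]$ for Hermitian $\xi,\zeta$. As $K\ge2$, \eqref{e:holder} gives
\[
\log\E\,e^{-tT}\le-t\sum_sM(y_s)+t\bar M+1280Kv^2t^2+\Psi(t).
\]

The second batch is the special case in which every $\rho_s$ is replaced by $\bar\rho$, and in that case $\Psi=0$. Apply the last bound to this batch with $-t$ in place of $t$. The batches are independent and the terms $\bar M$ cancel, so
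\begin{equation}\label{e:two}
\log\E\,e^{-t(T-T')}\le2560Kv^2t^2-t\Bigl(\sum_sM(y_s)-KM(\bar y)\Bigr)+\Psi(t).
\end{equation}

Now take $t\ge0$. All blocks of $B$ are equal to the average of the blocks of $A$, so $\tr[AB^{-1/2}]=\tr\sqrt B$. Since $B\ge c$,
\[
\tr\sqrt B-\tr\sqrt A=\tfrac12\tr\bigl[(\sqrt A-\sqrt B)^2B^{-1/2}\bigr]\le\frac\Delta{2\sqrt c}.
\]
Lemma~\ref{t:convex} gives $\sum_sG(y_s)\ge KG(\bar y)$, and hence
\begin{equation}\label{e:jensen}
\sum_sM(y_s)-KM(\bar y)\ge c\tr[\log A-\log B]-\Delta/2.
\end{equation}

We finish by passing to eigenvalues, as in \cite{NS09}. Let $\alpha_i$ and $\beta_j$ be the eigenvalues of $A$ and $B$. Let $\kappa_{ij}$ be the squared moduli of the overlaps between corresponding orthonormal eigenbases, so that $(\kappa_{ij})$ is doubly stochastic. Then
\begin{align*}
tc\tr[\log B-\log A]+\Psi(t)
&=\tfrac14\sum_{i,j}\kappa_{ij}\Bigl(c\log\bigl[(\beta_j/\alpha_i)^{4t}\bigr]+(\alpha_i-c)\bigl[(\beta_j/\alpha_i)^{4t}-1\bigr]\Bigr)\\
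&\le\tfrac14\sum_{i,j}\kappa_{ij}\bigl(\alpha_i^{1-4t}\beta_j^{4t}-\alpha_i\bigr)\\
&\le2t\sum_{i,j}\kappa_{ij}\bigl(\sqrt{\alpha_i\beta_j}-\alpha_i\bigr)=-t\Delta.
\end{align*}
The first inequality uses $\log x\le x-1$. The second is the weighted arithmetic--geometric mean inequality $\alpha^{1-8t}(\sqrt{\alpha\beta})^{8t}\le(1-8t)\alpha+8t\sqrt{\alpha\beta}$. The final equality uses $\tr A=\tr B$.

Substituting this bound and \eqref{e:jensen} in \eqref{e:two} proves Proposition~\ref{t:mgf}, and with it Theorem~\ref{t:ach}.

\section{Proof of converse}

We use the second-moment method, applied to mixedness testing in \cite{OW15,OWad25}. One family of perturbations serves for all four problems.

\step{1} Bound the error by a second moment.

Let $\gamma=6\eps\le1$. Suppose that the maximally mixed state on a space of dimension $\bar d$ satisfies $H0$. Let $Z$ be a random traceless Hermitian matrix on that space, with $\|Z\|_\infty\le1$. Suppose that $\theta_Z=(I+\gamma Z)/\bar d$ always satisfies $H1$.

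Put $\bar\theta=\E[\theta_Z^{\otimes n}]$ and $\chi=\bar d^{\,n}\tr\bar\theta^2$. Compress the test $\phi$ to the $n$-th tensor power of this space. If $P_e(\phi)\le\delta$, then $\tr\phi^2\le\tr\phi\le\delta\bar d^{\,n}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:cs}
(1-\delta)^2\le(\tr\phi\bar\theta)^2\le\delta\chi.
\end{equation}
For an independent copy $Z'$ of $Z$,
\begin{equation}\label{e:chi}
\chi=\E\Bigl(1+\frac{\gamma^2\tr ZZ'}{\bar d}\Bigr)^n\le\E\exp\Bigl(\frac{n\gamma^2\tr ZZ'}{\bar d}\Bigr)\le e^{n\gamma^2}.
\end{equation}

\step{2} Choose $Z$ so that also $\log\chi\le21n^2\gamma^4/m$.

For a $q\times q$ unitary $U$, let $Z_U=|0\rangle\langle1|\otimes U+|1\rangle\langle0|\otimes U^\dagger$. This matrix is Hermitian and traceless, and $Z_U^2=I$.

\begin{lemma}\label{t:haar}
For independent Haar unitaries $U,U'$ and real $\beta$, we have $\E\exp(\beta\tr Z_UZ_{U'})\le e^{\beta^2}$.
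\end{lemma}
\begin{proof}
The trace has the law of $2\operatorname{Re}\tr U$. By phase invariance, the expectation equals $\sum_j\beta^{2j}\E|\tr U|^{2j}/(j!)^2$. The moment $\E|\tr U|^{2j}$ is the dimension of the commutant of the representation $U\mapsto U^{\otimes j}$. This commutant is spanned by permutations, so its dimension is at most $j!$.
\end{proof}

In each case below, the unitaries are Haar distributed, and we apply Lemma~\ref{t:haar} to the middle bound in \eqref{e:chi}.

For (P1), take $\bar d=d$, $q=\lfloor d/2\rfloor$ and $Z=Z_U$. If $d$ is odd, pad $Z_U$ with a zero row and column. Then $\dtr(\theta_Z,I/d)=\gamma q/d\ge\eps$ and $\log\chi\le n^2\gamma^4/m$. A test for (P2) gives a test for (P1), so (P2) is covered too.

For (P3), let $q_i=\lfloor d_i/2\rfloor$ and restrict party $i$ to a subspace $\C^2\otimes\C^{q_i}$. Thus $\bar d=4q_1q_2\ge\frac49d_1d_2$. Let $Z=Z_U\otimes\operatorname{diag}(1,-1)$. Here $U$ acts on $\C^{q_1}\otimes\C^{q_2}$, the qubit in $Z_U$ belongs to the first party, and the last factor acts on the qubit of the second party. Both partial traces of $Z$ vanish, so $\theta_Z$ is at trace distance $\gamma/2=3\eps$ from the product of its marginals. If $\theta_Z$ were at distance less than $\eps$ from a product state, contraction under partial traces and the triangle inequality would make that distance less than $3\eps$. Hence $H1$ holds. Moreover, $\log\chi\le4n^2\gamma^4/\bar d^{\,2}\le21n^2\gamma^4/m$.

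For (P4), take $\bar d=Kd$ and group the labels into $\lfloor K/2\rfloor$ pairs. Give pair $j$ the blocks $Z_{U_j}$ and $-Z_{U_j}$, padded as in (P1), with independent $U_j$. An unpaired label gets the block $0$. Then $\bar\rho=I/d$ and $\frac1K\sum_s\|\rho_s-\bar\rho\|_1\ge\frac49\gamma\ge\eps$. Moreover,
\[
\log\chi\le\frac K2\Bigl(\frac{2n\gamma^2}{Kd}\Bigr)^2=\frac{2n^2\gamma^4}m.
\]

Together with \eqref{e:chi}, these bounds give $\log\chi\le21\cdot6^4\,r\le2^{15}r$ in every case. Theorem~\ref{t:conv} now follows from \eqref{e:cs}.

\section{Conclusions and Future Work}

Four basic quantum testing problems have copy complexity $\Theta((\sqrt{m\log(1/\delta)}+\log(1/\delta))/\eps^2)$. A damped coincidence count attains this bound for all states, while the undamped count has zero generalized error exponent. Two questions remain open:
\begin{enumerate}
\item Our bounds on the optimal exponent $J$ differ by a large constant factor. What is its exact value?
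\item The test measures many copies jointly. What is the right normalization when copies must be measured one at a time?
\end{enumerate}

\end{document}
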